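\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{openquestion}{Open Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ol}{\overline}

\title{\textbf{Interval exchanges, binary codes, and periodic orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interval exchanges whose lengths satisfy a Lagrangian system of integral relations. Dynnikov and Skripchenko conjectured that minimality is always unstable in such a family. We show that periodic orbits cannot always account for this instability: there are minimal exchanges with vanishing Sah--Arnoux--Fathi invariant such that no exchange with the same permutation and the same relations has a periodic point. We also determine the congruence obstructions to periodic orbits when the suspension has one singularity. The conjecture itself remains open.
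\end{abstract}

\section{Introduction}
An irreducible interval exchange with rationally independent lengths is minimal, by a theorem of Keane \cite{Ke}. The exchanges that come from geometry often have lengths subject to integral relations, and then minimality can be rare. This happens for the Arnoux--Rauzy family, which contains the example of Arnoux and Yoccoz \cite{AY}, and for the families attached to exchanges with flips and to foliations on non-orientable surfaces. Dynnikov and Skripchenko \cite{DS} proposed a common explanation, which also covers Novikov's problem on plane sections of triply periodic surfaces. We begin by recalling it.

Fix an irreducible permutation $\pi$ of $n$ letters and write $T_a$ for the exchange with permutation $\pi$ and length vector $a\in\R^n_{>0}$. The permutation determines a skew form
\[ \langle b,a\rangle=\sum_{i<j,\ \pi(i)>\pi(j)}(b_ia_j-b_ja_i). \]

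\begin{definition*}
Let $V\subset\R^n$ be a rational subspace. A vector $a\in V$ is \emph{generic} if it lies in no smaller rational subspace. The system of relations defining $V$ is \emph{rich} if $V$ is isotropic.
\end{definition*}

The relations satisfied by $a$ form a rich system exactly when the Sah--Arnoux--Fathi (SAF) invariant of $T_a$ vanishes (see \cite[\S 2.3]{DS}). Dynnikov and Skripchenko conjecture that if $V$ is isotropic, then the minimal exchanges form a nowhere dense set of measure zero in $V$ \cite[Conjectures 2 and 3]{DS}.

In the theorems of Nogueira \cite{No} on exchanges with flips and of Danthony and Nogueira \cite{DN} on non-orientable surfaces, minimality is lost because a periodic orbit appears. The same is true of the deformations of the Arnoux--Yoccoz exchanges studied by Hooper and Weiss \cite{HW}. So one can ask whether this is the general mechanism. Is every minimal exchange with vanishing SAF invariant a limit of exchanges that satisfy exactly the same relations and have a periodic point? In this article we show that the answer is no.

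We take $n=2g$ and assume that the skew form is nondegenerate. This means that the suspension of $T_a$ has genus $g$ and a single singularity. By a \emph{Lagrangian} we mean a rational isotropic subspace $V\subset\R^{2g}$ of dimension $g$. We write $\ol{V}\subset\F_2^{2g}$ for the reduction of $V\cap\Z^{2g}$.

\begin{definition*}
A Lagrangian $V$ is \emph{aperiodic} if $T_a$ has no periodic point for any generic $a\in V$ with positive entries.
\end{definition*}

We first consider the \emph{symmetric} permutation, which reverses the order of the intervals. Appending a parity check to each vector of $\ol{V}$ gives a binary code of length $2g+1$, which we call the \emph{code} of $V$. See Theorem \ref{thm:symmetric} for details.

\begin{introthm}\label{intro.symmetric}
Let $\pi$ be symmetric. If the code of a Lagrangian $V$ has no word of weight two, then $V$ is aperiodic. Such Lagrangians meet the positive cone in a dense set for every $g\geq3$. Among all Lagrangian subspaces of $\F_2^{2g}$, the proportion that satisfy the hypothesis tends to $1$ as $g\to\infty$.
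\end{introthm}

For other permutations there is an obstruction given by the quadratic form
\[ Q(b)=\sum_i b_i+\sum_{i<j,\ \pi(i)>\pi(j)}b_ib_j \pmod 2. \]
Call $\pi$ \emph{non-hyperelliptic} if it is not in the Rauzy class of the symmetric permutation. Let $W_\pi\subset\F_2^{2g}$ be the set of vectors giving words of weight two if $\pi$ is symmetric, and let $W_\pi=Q^{-1}(1)$ if $\pi$ is non-hyperelliptic. Two Lagrangians are \emph{congruent modulo $N$} if their lattices have the same image in $(\Z/N)^{2g}$. Our second result (Theorem \ref{thm:classification}) says that there are no further congruence obstructions.

\begin{introthm}\label{intro.classification}
Let $g\geq3$, let $\pi$ be symmetric or non-hyperelliptic, and let $N$ be a positive even integer. All Lagrangians congruent to $V$ modulo $N$ are aperiodic if and only if $\ol{V}\cap W_\pi=\emptyset$.
\end{introthm}

It is easy to avoid periodic orbits by placing two opposite rotations side by side, but such a family contains no minimal map. To answer the question above we need an aperiodic Lagrangian through a minimal exchange. Theorem \ref{thm:polygon} provides one.

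\begin{introthm}\label{intro.minimal}
For every prime $p\equiv7\pmod 8$ there is a minimal, uniquely ergodic, symmetric exchange of $p-1$ intervals with vanishing SAF invariant such that no symmetric exchange satisfying exactly the same integral relations has a periodic point.
\end{introthm}

These results fall short of deciding the conjecture of Dynnikov and Skripchenko, since an exchange without periodic points can still split into several minimal components. They show that in aperiodic families a proof would have to produce such splittings, which by Theorem \ref{intro.symmetric} is the typical situation for symmetric exchanges of large genus.

Finally, we record where the ingredients come from. The form $Q$ is the spin form of Johnson \cite{Jo} and Kontsevich and Zorich \cite{KZ}, written in the coordinates of \cite{Zo}. The weight two condition is the combinatorial form of the known fact that, in a hyperelliptic component, the core of each cylinder passes through two Weierstrass points (see \cite{Li}). Reduction modulo $2$ has long been used to find points that are not cusps of Hecke groups \cite{Bo}, and Arnoux and Schmidt \cite{AS} studied minimal directions with vanishing SAF invariant on Veech surfaces, including the double heptagon. What we add is that the obstruction holds on an entire linear family of exchanges, together with the converse in Theorem \ref{intro.classification}.

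\section{Preliminaries}
Our convention is that $\pi(i)$ is the position of the $i$th interval after the exchange. Put $|a|=\sum_ia_i$. Then $T_a$ acts on $[0,|a|)$, and on the $i$th interval $I_i$ it is the translation by
\[ t_i(a)=\sum_{\pi(j)<\pi(i)}a_j-\sum_{j<i}a_j=\langle e_i,a\rangle, \]
where $e_1,\dotsc,e_n$ is the standard basis. The same formula defines $T_a$ when some of the lengths are zero.

We refer to \cite{Vi,Zo} for the following standard facts. Suppose that $T_a$ is the first return map of the vertical flow on a suspension $X$. Let $\gamma_i$ be the loop that follows the flow from a point of $I_i$ until it returns, and then closes up along the transversal. Since the skew form is nondegenerate, the map $e_i\mapsto[\gamma_i]$ identifies $\Z^{2g}$ with $H_1(X,\Z)$. Up to overall signs, it takes $\langle\ ,\ \rangle$ to the intersection form and $b\mapsto\langle b,a\rangle$ to the horizontal period map. In particular the skew form is unimodular. We write $\Sp(\Z)$ for its isometry group and $\Gamma(N)$ for the kernel of the surjection $\Sp(\Z)\to\Sp(\Z/N)$.

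\begin{lem}\label{lem:transitive}
If $b$ and $b'$ are primitive integer vectors with $b\equiv b'\pmod N$, then $b'\in\Gamma(N)b$.
\end{lem}
\begin{proof}
Choose $A\in\Sp(\Z)$ with $Ab=b'$. The stabilizer of $b$ is the semidirect product of a Heisenberg group and $\Sp_{2g-2}$, both over $\Z$ and over $\Z/N$. So reduction is surjective on stabilizers, and there is an $S\in\Sp(\Z)$ with $Sb=b$ and $S\equiv A\pmod N$. Then $AS^{-1}$ belongs to $\Gamma(N)$ and sends $b$ to $b'$.
\end{proof}

If $b\in\Z^n_{\geq0}$, then $T_b$ permutes the finite set $\{\tfrac12,\tfrac32,\dotsc,|b|-\tfrac12\}$. We denote this permutation by $\tau_b$. It cuts the set into consecutive blocks of sizes $b_1,\dotsc,b_n$ and rearranges the blocks according to $\pi$.

\begin{definition}
A nonzero vector $b\in\Z^n_{\geq0}$ is \emph{cyclic} if $\tau_b$ has exactly one orbit.
\end{definition}

The next Lemma turns our problem into a question about lattice points. Its second part is an instance of the stability of closed leaves \cite[Proposition 1]{DS}.

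\begin{lem}\label{lem:main}
Let $V$ be a Lagrangian.
\begin{enumerate}
\item If $V$ contains no cyclic vector, then $V$ is aperiodic.
\item If $V$ contains a cyclic vector $b$ with positive entries, then $T_a$ has a periodic point for all $a\in V$ near $b$. In particular $V$ is not aperiodic.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $a\in V$ is generic and that $T_a$ has a periodic orbit $O$. Set $b_i=\#(O\cap I_i)$. The map $T_a$ permutes $O$, is increasing on each block $O\cap I_i$, and rearranges these blocks according to $\pi$. Hence the increasing bijection from $O$ to $\{\tfrac12,\dotsc,|b|-\tfrac12\}$ conjugates $T_a|_O$ to $\tau_b$. It follows that $b$ is cyclic.

The total displacement around $O$ is zero, so $\langle b,a\rangle=\sum_ib_it_i(a)=0$. Since $a$ is generic, the integral linear form $\langle b,\cdot\,\rangle$ vanishes on all of $V$. Therefore $b\in V^\perp=V$. This proves (1).

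For (2), note that the $T_b$-orbit of $\tfrac12$ stays at distance at least $\tfrac12$ from the endpoints of the intervals. So if $a$ is close to $b$, the first $|b|$ points of the $T_a$-orbit of $\tfrac12$ have the same itinerary. This gives $T_a^{|b|}(\tfrac12)=\tfrac12+\langle b,a\rangle$, and the last term vanishes for $a\in V$. Generic vectors are dense in $V$, so $V$ is not aperiodic.
\end{proof}

We will also use Rauzy induction. A path from $\pi$ to $\pi'$ in the Rauzy diagram has a non-negative matrix $A\in\mathrm{GL}_n(\Z)$ with $\langle Ab,Aa\rangle_\pi=\langle b,a\rangle_{\pi'}$. For every positive vector $a$, the exchange $T_{\pi,Aa}$ is a tower over $T_{\pi',a}$. That is, $T_{\pi',a}$ is the first return map of $T_{\pi,Aa}$ to an initial subinterval that meets every orbit. The return times and itineraries depend only on the path. By continuity the same statement holds at half-integer points when $a$ is replaced by $b\in\Z^n_{\geq0}$. Thus
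\begin{equation}\label{eq:tower}
\text{$\tau_{\pi,Ab}$ and $\tau_{\pi',b}$ have the same number of orbits.}
\end{equation}
Each Rauzy diagram is strongly connected, and at each vertex there is a loop whose matrix has positive entries.

\section{Symmetric exchanges}
In this section $\pi$ is the symmetric permutation of $2g$ letters. For $b\in\Z^{2g}$ we define
\[ w(b)=(|b|,b_1,\dotsc,b_{2g})\bmod 2. \]
The map $w$ identifies $\F_2^{2g}$ with the space of words of even weight in $\F_2^{2g+1}$. Moreover,
\[ \langle a,b\rangle\equiv\sum_{i\neq j}a_ib_j\equiv|a|\,|b|+\sum_ia_ib_i\equiv w(a)\cdot w(b)\pmod 2. \]
So the Lagrangian subspaces of $\F_2^{2g}$ correspond to the self-orthogonal binary codes of length $2g+1$ and dimension $g$.

\begin{lem}\label{lem:weight}
If $b$ is cyclic, then $w(b)$ has weight two.
\end{lem}
\begin{proof}
Let $m=|b|$. Write $\tau_b=\iota\sigma$, where $\sigma$ reverses each block and $\iota$ reverses the whole set. The involution $\sigma$ has one fixed point for each odd $b_i$. The involution $\iota$ has one fixed point if $m$ is odd and none otherwise. Hence the weight of $w(b)$ is the number of fixed points of $\sigma$ plus the number of fixed points of $\iota$.

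Since $b$ is cyclic, we may identify the set with $\Z/m$ so that $\tau_b(x)=x+1$. The relation $\iota\tau_b\iota=\tau_b^{-1}$ shows that $\iota(x)=c-x$ for some $c$. Then $\sigma(x)=\iota\tau_b(x)=c-1-x$. If $m$ is odd, each of the equations $2x=c$ and $2x=c-1$ has one solution in $\Z/m$. If $m$ is even, one of them has two solutions and the other has none. In both cases the total is two.
\end{proof}

\begin{thm}\label{thm:symmetric}
Let $g\geq3$.
\begin{enumerate}
\item A Lagrangian whose code has no word of weight two is aperiodic.
\item There is a self-orthogonal code $C$ of length $2g+1$ and dimension $g$ with no word of weight two. Among all self-orthogonal codes of this length and dimension, the proportion containing a word of weight two is at most $g(2g+1)/(2^g+1)$.
\item For each such $C$, the union of the Lagrangians with code $C$ is dense in the positive cone.
\end{enumerate}
\end{thm}
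\begin{proof}
The first statement follows from Lemma \ref{lem:weight} and Lemma \ref{lem:main}.

The group $\Sp(\F_2)$ is transitive on nonzero vectors. So a given nonzero vector lies in a proportion
\[ \frac{2^g-1}{2^{2g}-1}=\frac{1}{2^g+1} \]
of the Lagrangian subspaces of $\F_2^{2g}$. There are $g(2g+1)$ words of weight two, and this gives the bound in (2). The bound is less than $1$ for $g\geq7$.

For smaller $g$ we use the self-dual codes of minimum weight four and lengths $8$, $12$ and $14$ \cite{Pl}. Keeping the words that vanish in a fixed coordinate, and deleting that coordinate, we obtain the required codes for $g=3,5,6$. For $g=4$ we append a zero coordinate to the code of length $8$.

We turn to (3). Since $\Sp(\Z)$ surjects onto $\Sp(\F_2)$, there is a Lagrangian $V_0$ with code $C$. Choose a primitive vector $b_0\in V_0$. Every open subcone of the positive cone contains an integer vector congruent to $b_0$ modulo $2$. The greatest common divisor of its entries is odd, so after dividing by it we obtain a primitive vector $b\equiv b_0\pmod 2$ in the same subcone. By Lemma \ref{lem:transitive}, $b=Ab_0$ for some $A\in\Gamma(2)$. Then $AV_0$ has code $C$ and contains $b$.
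\end{proof}

The following example shows why Theorem \ref{thm:symmetric} does not give minimality.

\begin{example}\label{ex:rotations}
Let $g=3$ and let $V$ consist of the vectors
\[ a=(x,\ y+z,\ y,\ x+z,\ z,\ x+y). \]
A direct calculation gives $\sum_{i<j}a_i\wedge a_j=0$, so $V$ is a Lagrangian. Modulo $2$, the entries of $(|a|,a_1,\dotsc,a_6)$ are the seven nonzero linear forms in $x,y,z$. Hence every nonzero word of the code has weight four, and $V$ is aperiodic.

Now put $s=x+y+z$. The middle third $[s,2s)$ is invariant, and $T_a$ acts on it as the rotation by $-y$. The outer thirds are interchanged, and $T_a^2$ acts on each of them as the rotation by $y$. So no member of this family is minimal.
\end{example}

\section{Spin structures}
We now let $\pi$ be any irreducible permutation of $2g$ letters with nondegenerate skew form. The function $Q$ of the introduction depends only on $b$ modulo $2$ and satisfies $Q(a+b)=Q(a)+Q(b)+\langle a,b\rangle$. So it is a nondegenerate quadratic form on $\F_2^{2g}$.

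\begin{lem}\label{lem:parity}
For $b\in\Z^{2g}_{\geq0}$, the number of orbits of $\tau_b$ is congruent to $Q(b)$ modulo $2$. Consequently, if $Q$ vanishes on $\ol{V}$, then the Lagrangian $V$ is aperiodic.
\end{lem}
\begin{proof}
The permutation $\tau_b$ has $\sum_{i<j,\ \pi(i)>\pi(j)}b_ib_j$ inversions. If it has $k$ orbits, then its sign is also equal to $(-1)^{|b|-k}$. Comparing the two expressions for the sign gives $k\equiv Q(b)$. In particular $Q=1$ on cyclic vectors, and we can apply Lemma \ref{lem:main}.
\end{proof}

To show that Lemmas \ref{lem:weight} and \ref{lem:parity} are sharp, we need a supply of cyclic vectors. The \emph{Rauzy--Veech group} $G_\pi\subset\Sp(\Z)$ is generated by the matrices of the loops at $\pi$ in the labelled Rauzy diagram. We let it act on length vectors, or equivalently on $H_1(X,\Z)$. It was computed by Avila, Matheus and Yoccoz for the symmetric permutation, and by Guti\'errez-Romo in the non-hyperelliptic case.

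\begin{thm}[\cite{AMY,GR}]\label{thm:RV}
Let $g\geq3$. If $\pi$ is symmetric, then $G_\pi$ is the preimage in $\Sp(\Z)$ of the group $S_{2g+1}\subset\Sp(\F_2)$ that permutes the coordinates of $w$. If $\pi$ is non-hyperelliptic, then $G_\pi$ is the preimage of the orthogonal group of $Q$.
\end{thm}

\begin{thm}\label{thm:classification}
Let $g\geq3$, let $\pi$ be symmetric or non-hyperelliptic, let $V$ be a Lagrangian, and let $N$ be a positive even integer.
\begin{enumerate}
\item If $\ol{V}\cap W_\pi=\emptyset$, then every Lagrangian congruent to $V$ modulo $N$ is aperiodic.
\item Otherwise, some Lagrangian congruent to $V$ modulo $N$ contains a nonempty open set of exchanges with periodic points.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:weight} and \ref{lem:parity}, every cyclic vector reduces to an element of $W_\pi$. So (1) follows from Lemma \ref{lem:main}.

Suppose that $\ol{V}$ meets $W_\pi$, and choose a primitive vector $b_0\in V$ whose reduction lies in $W_\pi$. The vector $e_1$ is cyclic, so its reduction also lies in $W_\pi$. By Theorem \ref{thm:RV}, the group $G_\pi$ contains $\Gamma(2)$ and is transitive on $W_\pi$. (In the non-hyperelliptic case transitivity is Witt's theorem.) Together with Lemma \ref{lem:transitive}, this gives a $B\in G_\pi$ with $Be_1=b_0$.

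The matrices of loops at $\pi$ form a monoid that generates $G_\pi$. Its image in the finite group $\Sp(\Z/N)$ is a subgroup, so there is a loop matrix $A\equiv B\pmod N$. Let $P$ be a loop matrix with positive entries. After replacing $P$ by a power, we may assume that $P\in\Gamma(N)$. Then $b=PAe_1$ is primitive, has positive entries, and is congruent to $b_0$ modulo $N$. It is cyclic by \eqref{eq:tower}.

By Lemma \ref{lem:transitive} there is an $S\in\Gamma(N)$ with $Sb_0=b$. The Lagrangian $SV$ is congruent to $V$ modulo $N$ and contains $b$. We conclude by Lemma \ref{lem:main}.
\end{proof}

It remains to find minimal exchanges in aperiodic families. We recall the geometric meaning of $Q$. On a translation surface $X$ with one singularity there is a quadratic form $q$ on $H_1(X,\F_2)$ that refines the intersection form. It satisfies $q([\gamma])=\mathrm{ind}(\gamma)+1$ for every smooth simple loop $\gamma$ avoiding the singularity, where $\mathrm{ind}$ is the winding number of the tangent vector \cite{Jo,KZ}. In particular $q=1$ on the core of every cylinder. The loops $\gamma_i$ have winding number zero, so the identification of $\Z^{2g}$ with $H_1(X,\Z)$ takes $Q$ to $q$ (see \cite{Zo}).

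Let $p=2g+1$ be an odd prime. The \emph{double $p$-gon} is obtained from a regular $p$-gon and its image under a half turn by identifying parallel sides. It has genus $g$ and one singularity, and it lies in the hyperelliptic component of its stratum. Veech \cite{Ve} proved that in each direction on this surface, either the surface decomposes into cylinders or the flow is minimal and uniquely ergodic with no saddle connections.

\begin{thm}\label{thm:polygon}
Let $p=2g+1$ be a prime congruent to $7$ modulo $8$, and let $\pi$ be the symmetric permutation of $2g$ letters. There is an aperiodic Lagrangian $V$ and a generic vector $a\in V$ with positive entries such that $T_a$ is minimal and uniquely ergodic.
\end{thm}
\begin{proof}
Let $X$ be the double $p$-gon, normalized so that the sides of the first polygon are the powers of $\zeta=e^{2\pi i/p}$. These sides generate $H_1(X,\Z)$, subject to the single relation that their sum is zero. So the period map identifies $H_1(X,\Z)$ with $\Z[\zeta]$. Rotating both polygons about their centers gives an automorphism of $X$ that acts on homology as multiplication by $\zeta$. It preserves the intersection form and winding numbers, and therefore it preserves $q$.

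We first construct a subspace on which $q$ vanishes. Let $\eta\in\ol{\F}_2$ be a primitive $p$th root of unity. Since $2$ is a square modulo $p$, the polynomials
\[ f_+=\prod_{r\text{ a nonzero square}}(t-\eta^r),\qquad f_-=\prod_{r\text{ a nonsquare}}(t-\eta^r) \]
have coefficients in $\F_2$. Thus $\Z[\zeta]/2=U_+\times U_-$, where $U_\pm=\F_2[t]/(f_\pm)$ has dimension $g$. Since $-1$ is not a square modulo $p$, complex conjugation interchanges the two factors.

Over $\ol{\F}_2$, choose coordinates $x_r$ on $U_+$ in which multiplication by $\zeta$ is diagonal, with eigenvalues $\eta^r$. The monomial $x_rx_s$ is multiplied by $\eta^{r+s}$. This is never $1$, because $r$ and $s$ are nonzero squares and $-1$ is not a square. So $U_+$ carries no nonzero invariant quadratic form, and $q$ vanishes on $U_+$.

Next we lift $U_+$ to a direction on $X$. Let $\cO=\Z[\zeta+\zeta^{-1}]$ and let $K=\Q(\zeta)\cap\R$ be its fraction field. Since $\cO$ is saturated in $\Z[\zeta]$, the ring $\cO/2$ embeds in $U_+\times U_-$. Its elements are invariant under conjugation, so they are determined by their first components. By counting dimensions we see that the projection $\cO/2\to U_+$ is an isomorphism.

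Choose $\alpha\in\Z[\zeta]$ reducing to $(1,0)$, and put $M=K\alpha\cap\Z[\zeta]$. This is the lattice of homology classes whose period is parallel to $\alpha$. It has rank $g$ and contains $\cO\alpha$, whose reduction is $U_+$. Hence the reduction of $M$ is also $U_+$. Moreover, $M$ is isotropic. Indeed, multiplication by $\zeta+\zeta^{-1}$ is self-adjoint for the intersection form. So for $u,v\in\cO$ we have
\[ (u\alpha)\cdot(v\alpha)=(uv\alpha)\cdot\alpha=(v\alpha)\cdot(u\alpha), \]
and this number is zero by skew symmetry.

The core of a cylinder in the direction of $\alpha$ would give a class in $M$ on which $q=1$. There is no such class. By Veech's theorem, the flow in this direction is minimal and uniquely ergodic and has no saddle connections. Its first return map to a suitable transversal is an exchange $T_{\pi',a'}$ of $2g$ intervals, with $\pi'$ in the Rauzy class of $\pi$ \cite{KZ}. Under the identification of $\Z^{2g}$ with $H_1(X,\Z)$, we have
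\[ M=\{b\in\Z^{2g}:\langle b,a'\rangle_{\pi'}=0\}. \]
The smallest rational subspace containing $a'$ is therefore $V'=(M\otimes\R)^\perp=M\otimes\R$. It is a Lagrangian, and $Q_{\pi'}$ vanishes on its reduction.

Finally, choose a path from $\pi$ to $\pi'$ in the Rauzy diagram, with matrix $A$. Put $a=Aa'$ and $V=AV'$. Then $V$ is a Lagrangian and $a$ is generic in $V$. The exchange $T_{\pi,a}$ is a tower over $T_{\pi',a'}$, so it is minimal and uniquely ergodic. By \eqref{eq:tower} and Lemma \ref{lem:parity}, we have $Q_\pi(Ab)=Q_{\pi'}(b)$ for all non-negative $b$, and hence for all $b$. Thus $Q_\pi$ vanishes on $\ol{V}$, and $V$ is aperiodic by Lemma \ref{lem:parity}.
\end{proof}

The vectors satisfying exactly the same integral relations as $a$ are the generic vectors of $V$. Since $V$ is isotropic, the SAF invariant of $T_a$ vanishes. This proves Theorem \ref{intro.minimal}.

\begin{rmk}
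For $p=7$ we obtain an exchange of six intervals whose lengths span a rational vector space of dimension three. This dimension cannot be lowered, because a minimal exchange of rank two never has a rich system of relations \cite{DS}. The vanishing of the SAF invariant in the directions used above is a special case of the algebraic periodicity studied by Calta and Smillie \cite{CS}.
\end{rmk}

The families of Theorem \ref{thm:polygon} give a concrete test of the conjecture. If it holds, then splittings of the kind seen in Example \ref{ex:rotations} must be dense in them.

\begin{openquestion}
Let $V$ be an aperiodic Lagrangian that contains a generic minimal exchange. Are the exchanges with at least two minimal components dense in the positive cone of $V$?
\end{openquestion}

\end{document}
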